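\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}

\begin{document}

\title[A uniform quadratic bound for saddle connections]{A uniform quadratic bound for saddle connections and its growth in the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count saddle connections on a triangulated translation surface by the number of triangles that they cross. We show that Masur's quadratic upper bound then holds with a constant depending only on the number of triangles, and that the best such constant grows exponentially with this number. As a consequence, the number of generalized diagonals of a rational polygon has a quadratic bound that is independent of the side lengths.
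\end{abstract}

\maketitle

\section{Introduction}
A \emph{saddle connection} on a translation surface is a straight segment that joins two singular points and has no singular point in its interior. In 1990, Masur \cite{Mas} proved that a given surface has $O(R^2)$ saddle connections of length at most $R$. Vorobets \cite{Vor97,Vor03} made this effective. For closed geodesics, his constant is $(400m)^{(2m)^{2m}}s^{-2}$, where $2\pi m$ is the total cone angle and $s$ is the length of the shortest saddle connection. Eskin and Masur \cite{EM} gave another proof, by a system of integral inequalities, and Dozier \cite{Doz} found a constant that works for a whole stratum of area one surfaces once $R$ exceeds a threshold depending on $s$. As Dozier points out, the threshold cannot be removed, because a thin cylinder carries arbitrarily many short saddle connections.

In billiards and symbolic dynamics, orbits are usually counted by their number of reflections or crossings instead; see \cite{CHT}. On one surface the two lengths are comparable, so Masur's bound holds for both. However, the comparison breaks down as the surface degenerates, and so do the estimates above. On the other hand, the thin cylinder is no longer a counterexample, since each turn around it costs a crossing. This leaves two questions, which to our knowledge were open. Is the quadratic bound for combinatorial length uniform over all surfaces of a given topological type? If so, how does its constant depend on the genus? We answer both. For uniform estimates of a different kind, on flat spheres, see \cite{FT,Fu}.

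Let us fix the setting. Let $X$ be a compact connected translation surface of genus $g$, and let $\Sigma\subset X$ be a nonempty finite set that contains all cone points. We call the points of $\Sigma$ singular and put $m=2g-2+|\Sigma|$. A \emph{triangulation} $\cT$ of $X$ is a maximal collection of saddle connections with disjoint interiors. It has $3m$ edges and $2m$ triangles. The edges of $\cT$ cut every other saddle connection into chords of triangles, and the number of these chords is its \emph{combinatorial length}. Edges have combinatorial length $1$. Denote by $N(X,\cT,n)$ the number of saddle connections of combinatorial length at most $n$. Our main result is the following.

\begin{thm}\label{Thm_main}
\leavevmode
\begin{enumerate}
\item There is an absolute constant $C$ such that for all $X$, $\cT$ and $n\geq1$,
\[
N(X,\cT,n)\leq C^m n^2 .
\]
\item For every $k\geq1$ there is a triangulated surface with one singular point and $m=12k+1$ such that, for some $n$,
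\[
N(X,\cT,n)\geq \frac{3^k}{16m^2}\,n^2 .
\]
\end{enumerate}
\end{thm}

Thus the supremum of $N(X,\cT,n)/n^2$, over all $n$ and all surfaces with at most $2m$ triangles, is $e^{\Theta(m)}$. Nothing is assumed about the area, the shortest saddle connection or the shapes of the triangles. The examples also show that no bound polynomial in both $m$ and $n$ can hold (Remark \ref{Rem_poly}).

A \emph{generalized diagonal} of a polygon is a billiard trajectory from a vertex to a vertex.

\begin{cor}\label{Cor_billiard}
There is an absolute constant $C$ with the following property. If a simple $k$-gon has all its angles in $\frac{\pi}{q}\bZ$, then it has at most $C^{qk}n^2$ generalized diagonals with at most $n$ links. If it is convex, then at most $C^{qk}n^3$ words of length $n$ arise from coding its billiard trajectories by the sides that they hit.
\end{cor}

We do not claim that the exponential dependence is necessary for polygons. Our examples also have very short saddle connections, so they give no lower bound for the constant in the normalization $(R/s)^2$ used by Vorobets.

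The upper bound rests on a metric estimate, Proposition \ref{Prop_key}. Its hypothesis concerns only the subsurfaces that contain the saddle connection being counted, so the rest of $X$ may be arbitrarily degenerate. To prove it we enlarge complexes of short saddle connections, a technique that goes back to Kerckhoff, Masur and Smillie \cite{KMS}. We arrange the complexes that cannot be enlarged into a forest and bound a weighted count by induction on their size. The resulting system of inequalities is a discrete relative of those for Margulis functions in \cite{EMM,EM}. Each added edge or triangle costs only an absolute factor, which accounts for the constant $C^m$.

For the lower bound we use an interval exchange that changes the sign of the leading nonzero digit of a number. It reads the same digits again and again, in the manner of Carstensen's recursive examples for parametric shortest paths (see \cite{GR}).

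Section \ref{sec2} sets up subcomplexes and the boxes with which we measure them. Section \ref{sec3} states Proposition \ref{Prop_key} and contains three geometric lemmas, and Section \ref{sec4} proves the proposition. In Section \ref{sec5} we deduce Theorem \ref{Thm_main}(1) and Corollary \ref{Cor_billiard}. The surfaces of Theorem \ref{Thm_main}(2) are built in Section \ref{sec6}.

\section{Preliminaries}\label{sec2}

\subsection{Translation surfaces}
We use the following standard facts; see \cite[Section 2]{Vor03}. Any collection of saddle connections with disjoint interiors extends to a triangulation. Only finitely many saddle connections have length below a given bound, and at most $m$ have a given direction. An invertible linear map of $\bR^2$ turns $X$ into another translation surface with the same saddle connections and triangulations, and it does not change combinatorial lengths.

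Directions are elements of $\bR/\pi\bZ$, and $\angle(\theta,\theta')\in[0,\pi/2]$ is the angle between two of them. For a straight segment $e$, we write $|e|$ for its length and $|e|_\theta$ for the length of its component perpendicular to $\theta$. Then
\begin{equation}\label{Eq_turn}
|e|_{\theta'}\leq |e|_\theta+|e|\sin\angle(\theta,\theta').
\end{equation}
A number is \emph{dyadic} if it lies in $2^{\bZ}$. The \emph{dyadic part} of $x>0$ is the dyadic number $Y$ with $Y\leq x<2Y$.

\subsection{Subcomplexes}
A \emph{subcomplex} is a set $W\subset X$ that is the union of $\Sigma$ and some closed edges and triangles of some triangulation. Such a triangulation is \emph{adapted} to $W$. We write $a(W)$ for the area of $W$. A \emph{boundary edge} of $W$ is a saddle connection contained in $W$ whose interior is not contained in the interior of $W$.

The boundary edges are exactly the edges of an adapted triangulation that lie in $W$ and have at least one side facing a triangle not in $W$. Together with $\Sigma$, they contain the frontier of $W$. Hence a triangulation is adapted to $W$ as soon as it contains the boundary edges. In particular, only finitely many subcomplexes have all their boundary edges shorter than a given bound.

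The \emph{corank} $r(W)$ is the number of edges and triangles of an adapted triangulation that are not contained in $W$. It does not depend on the triangulation. Indeed, the number of triangles in $W$ is the total angle of $W$ at $\Sigma$ divided by $\pi$, and this number and the boundary determine the number of edges. We have $0\leq r(W)\leq5m$.

An \emph{extension} of $W$ is a subcomplex $V\supset W$. A segment in $V$ cannot cross a boundary edge of $V$, so some triangulation is adapted to both. Thus $r(W)-r(V)$ is the number of its edges and triangles that lie in $V$ but not in $W$. In particular $r(V)<r(W)$ if the extension is proper.

\subsection{Boxes}
A \emph{box} is a quadruple $p=(\theta,T,\eta,A)$, where $\theta$ is a direction, $0<\eta\leq T$ and $A\geq T\eta$. For $c\geq1$ put $cp=(\theta,cT,c\eta,c^2A)$. A segment $e$ \emph{fits} $p$ if
\[
|e|\leq T\quad\text{and}\quad |e|_\theta\leq\eta .
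\]
A subcomplex $W$ \emph{fits} $p$ if all its boundary edges do and $a(W)\leq A$. No condition is imposed on the other edges of $W$.

\section{Key geometric estimates}\label{sec3}

\begin{defi}
Let $h,A_0>0$. A saddle connection $\gamma$ is \emph{$(h,A_0)$-exposed} if every subcomplex of area less than $A_0$ that contains $\gamma$ has a boundary edge of length at least $h$.
\end{defi}

This section and the next are devoted to the following bound.

\begin{prop}\label{Prop_key}
For all $h,A_0,R>0$, the number of $(h,A_0)$-exposed saddle connections of length at most $R$ is at most
\[
300^{36m}\left(\frac{R^2}{A_0}+\Bigl(\frac Rh\Bigr)^{3/2}\right).
\]
\end{prop}

We begin with a version of the enlargement lemma of \cite{KMS,EM}. We need it for arbitrary segments and with an absolute constant, so we give a proof.

\begin{lem}\label{Lem_extend}
Let $W$ fit $p=(\theta,T,\eta,A)$. Suppose that a segment $s$ of positive length fits $p$, has both endpoints in $W$, and has interior disjoint from $W$. Then some proper extension of $W$ fits $5p$.
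\end{lem}
\begin{proof}
If both endpoints of $s$ are singular, take $W\cup s$. Otherwise fix a triangulation adapted to $W$. The segment $s$ does not run along an edge. It passes through triangles $\Delta_1,\dots,\Delta_t$, and neither these triangles nor the edges that it crosses are contained in $W$. Glue copies of the $\Delta_i$ along the crossed edges. We obtain a flat disc $P$, with all vertices on its boundary, whose interior maps into $X\smallsetminus W$. Shortest paths in $P$ are unique.

The segment $s$ becomes a chord of $P$ with endpoints $z,z'$. Either $z$ is a vertex, in which case we put $e=\{z\}$, or it is an interior point of a side $e$ that is a boundary edge of $W$. Define $e'$ from $z'$ in the same way. In this proof, measure lengths after scaling the direction $\theta$ by $1/T$ and the perpendicular direction by $1/\eta$. Then $e$, $e'$ and $s$ have length at most $\sqrt2$, and every segment of length at most $5$ fits $5p$.

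The points $z,z'$ divide $\partial P$ into two closed arcs. For $i=1,2$, let $\pi_i$ be the shortest path in $P$ between the endpoint of $e$ and the endpoint of $e'$ that lie on the $i$-th arc. Comparing with the paths along $e$, $s$ and $e'$, we see that each $\pi_i$ has length at most $3\sqrt2$, and that the two lengths add up to at most $4\sqrt2$. Each $\pi_i$ consists of sides and diagonals of $P$, and these map to saddle connections that fit $5p$. If one of them is not contained in $W$, then its interior is disjoint from $W$, and we add it to $W$.

In the remaining case both paths consist of sides of $P$ that lie in $W$. Such a path either stays in its own arc or passes through both $z$ and $z'$. The latter is impossible, because $s$ is the only shortest path from $z$ to $z'$. Hence $\partial P=e\cup\pi_1\cup e'\cup\pi_2$ lies in $W$ and has length at most $6\sqrt2$. If $t\geq2$, then the first edge crossed by $s$ is a diagonal of $P$, so its length is at most $3\sqrt2$, and we add it to $W$. If $t=1$, we add the triangle $\Delta_1$. Its sides are boundary edges of $W$, so its area is at most $T\eta\leq A$, and no new boundary edge appears.
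\end{proof}

\begin{lem}\label{Lem_absorb}
Suppose that $W$ and $W'$ fit $p$ and that no proper extension of $W$ fits $5p$. Then $W'\subset W$.
\end{lem}
\begin{proof}
By Lemma \ref{Lem_extend}, every boundary edge of $W'$ is contained in $W$, and hence so is the frontier of $W'$. Take a triangulation adapted to $W$. Each of its open edges and triangles outside $W$ either lies in the interior of $W'$ or is disjoint from $W'$. Therefore $W\cup W'$ is a subcomplex, and its boundary edges are boundary edges of $W$. Its area is at most $a(W)+a(W')$, so it fits $5p$ and must equal $W$.
\end{proof}

\begin{lem}\label{Lem_collar}
Suppose that $W$ fits $p=(\theta,\ell,\Om,A)$, that no proper extension of $W$ fits $5p$, and that $W$ has a boundary edge $\sigma$ of direction $\theta$ and length $\ell$. If $V$ is an extension of $W$ with $a(V)<\ell\Om/90$, then $V$ has a boundary edge of length at least $\ell$ that makes an angle at most $\Om/(10\ell)$ with $\theta$.
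\end{lem}
\begin{proof}
We may assume that $\sigma$ is not itself a boundary edge of $V$. Rotate so that $\sigma$ is vertical and its right side faces $X\smallsetminus W$. By Lemma \ref{Lem_extend}, the horizontal segments of length $\Om$ that go right from the interior of $\sigma$ do not return to $W$. They are disjoint, since otherwise one of them would meet $\sigma$ again. So they sweep out an embedded rectangle $Q=(0,\Om]\times(0,\ell)$ without singular points.

The part $(0,\Om/30)\times(\ell/3,2\ell/3)$ of $Q$ has area larger than $a(V)$, and its points near $\sigma$ belong to $V$. Hence it meets a boundary edge $e$ of $V$. This edge has no endpoint in $Q$ and does not meet the interior of $\sigma$. Follow $e$ in a direction in which the horizontal coordinate does not increase. It must reach the top or the bottom of $Q$, so its angle with the vertical is at most $(\Om/30)/(\ell/3)=\Om/(10\ell)$. In the other direction it therefore reaches the opposite side of $Q$, and $|e|\geq\ell$.
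\end{proof}

\section{The forest of isolated subcomplexes and the proof of Proposition \ref{Prop_key}}\label{sec4}

Fix $h$ and $A_0$, and put $L=300$. Call a subcomplex $W$ \emph{small} if it contains an $(h,A_0)$-exposed saddle connection and
\[
a(W)<L^{-2r(W)}A_0 .
\]
Choose a longest boundary edge of a small $W$, and denote its length and direction by $\ell(W)$ and $\theta(W)$. Then $\ell(W)\geq h$ and $r(W)\geq1$. For $0<\eta\leq L^{-2r(W)}h$, consider the box
\[
p_W(\eta)=\bigl(\theta(W),\ \ell(W),\ \eta,\ \max\{a(W),\ell(W)\eta\}\bigr).
\]

\begin{defi}
A small subcomplex $W$ is \emph{isolated at $\eta$}, for $\eta$ in this range, if $W$ fits $p_W(\eta)$ and no proper extension of $W$ fits $100\,p_W(\eta)$. Let $\cW$ be the set of small subcomplexes that are isolated at some $\eta$.
\end{defi}

For $W\in\cW$, choose a value $\Om(W)$ at which $W$ is isolated and which is larger than half the supremum of all such values. Put
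\[
p_W=p_W(\Om(W)),\qquad A(W)=\max\{a(W),\ell(W)\Om(W)\},\qquad
\rho(W)=\frac{A(W)}{\ell(W)\Om(W)}\geq1 .
\]
We give $W$ the \emph{weight} $\rho(W)^{-1/4}$. We drop the argument $W$ when it is clear, and use primes for the quantities attached to $W'$.

\begin{lem}\label{Lem_sep}
Let $W\neq W'$ be elements of $\cW$ of the same corank, with $\ell'\leq2\ell$, $\Om'\leq2\Om$ and $A'\leq100A$. Then $\angle(\theta,\theta')>4\Om/\ell$.

Consequently, if two distinct elements of $\cW$ have the same corank, and their values of $\ell$ and $\Om$ have the same dyadic parts $Y$ and $\om$, then the angle between their directions exceeds $2\om/Y$.
\end{lem}
\begin{proof}
If $\angle(\theta,\theta')\leq4\Om/\ell$, then $W'$ fits $10p_W$ by \eqref{Eq_turn}. Lemma \ref{Lem_absorb} gives $W'\subset W$, and equality of the coranks gives $W'=W$. For the second statement, let $W$ be the element with the larger value of $A$.
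\end{proof}

Call $W\in\cW$ a \emph{root} if
\begin{equation}\label{Eq_root}
\Om>\tfrac12L^{-2r}h\quad\text{or}\quad \ell\Om\geq L^{-2r}A_0 .
\end{equation}
Every other element of $\cW$ will now be given a parent.

\begin{lem}\label{Lem_parent}
Let $W\in\cW$ not be a root. Then $W$ has an extension $V\in\cW$ with $j=r(W)-r(V)\geq1$ such that, with $M=L^j$,
\begin{gather}
\ell(V)\leq M\ell,\qquad a(V)\leq M^2A,\qquad
\sin\angle(\theta,\theta(V))\leq\frac{M\Om}{\ell(V)},\label{Eq_par1}\\
\rho(V)\leq\frac{M\ell}{\ell(V)}\,\rho .\label{Eq_par2}
\end{gather}
\end{lem}
\begin{proof}
The value $2\Om$ is in the allowed range and $W$ fits $p_W(2\Om)$, but $W$ is not isolated at $2\Om$. So some proper extension fits $100\,p_W(2\Om)$, and hence $Lp_W$. Among the proper extensions $V$ that fit $L^{r(W)-r(V)}p_W$, choose one of least corank, and define $j$ and $M$ accordingly. Then $V$ fits $Mp_W$, and no proper extension of $V$ fits $LMp_W$.

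Since $W$ is small and not a root, $A<L^{-2r(W)}A_0$. Thus $a(V)\leq M^2A<L^{-2r(V)}A_0$, and $V$ is small. The inequalities \eqref{Eq_par1} hold because $V$ fits $Mp_W$; for the last one, consider the chosen longest boundary edge of $V$.

Put $\eta=2M\Om$, so that $\eta\leq L^{-2r(V)}h$. By \eqref{Eq_turn} and \eqref{Eq_par1}, $V$ fits $p_V(\eta)$. Now suppose that a subcomplex fits $100\,p_V(\eta)$. Its boundary edges $e$ satisfy
\[
|e|\leq100M\ell,\qquad |e|_\theta\leq100\eta+100M\Om=300M\Om,
\]
and its area is at most $10^4\max\{a(V),\ell(V)\eta\}\leq2\cdot10^4M^2A$. So it fits $LMp_W$. Hence $V$ is isolated at $\eta$. This shows that $V\in\cW$ and $\Om(V)>M\Om$. Finally,
\[
\rho(V)=\max\Bigl\{1,\frac{a(V)}{\ell(V)\Om(V)}\Bigr\}
\leq\max\Bigl\{1,\frac{M\ell}{\ell(V)}\,\rho\Bigr\},
\]
and the last entry is at least $1$.
\end{proof}

Choose one such $V$ for each $W$. We call $V$ the \emph{parent} of $W$, and $W$ a \emph{child} of $V$. The next lemma is the main step.

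\begin{lem}\label{Lem_children}
Let $V\in\cW$, let $j\geq1$ and let $Y$ be dyadic. Put $M=L^j$ and $u=2MY/\ell(V)$. The children $W$ of $V$ with $r(W)=r(V)+j$ and $Y\leq\ell(W)<2Y$ have total weight at most
\[
25M\,u^{5/4}\rho(V)^{-1/4}.
\]
There are no such children unless $u>1$.
\end{lem}
\begin{proof}
If there is such a child $W$, then \eqref{Eq_par1} and \eqref{Eq_par2} give
\begin{equation}\label{Eq_u}
u>1\quad\text{and}\quad\rho(W)\geq\rho(V)/u .
\end{equation}
We split these children according to the size of $A(W)$.

\medskip
\noindent\textbf{Claim 1.} The children with $A(W)\leq100\,a(V)$ have total weight at most $24Mu^{5/4}\rho(V)^{-1/4}$.

\begin{proof}[Proof of Claim 1]
Group them by the dyadic parts $\tau$ of $\rho$ and $\om$ of $\Om$. By \eqref{Eq_par1}, the directions in one group lie in an arc of length $\pi u\om/Y$ about $\theta(V)$. By Lemma \ref{Lem_sep}, the group has at most $1+\pi u/2\leq3u$ members.

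We have $\tau Y\om\leq A<8\tau Y\om$ and $a(V)/M^2\leq A\leq100\,a(V)$. So for each $\tau$ there are at most $1+\log_2(800M^2)\leq M$ values of $\om$. By \eqref{Eq_u}, only $\tau>\rho(V)/(2u)$ occur, and the sum of $\tau^{-1/4}$ over these dyadic numbers is at most $8(u/\rho(V))^{1/4}$. Multiplying the three bounds proves the claim.
\end{proof}

\noindent\textbf{Claim 2.} At most $j+1$ children satisfy $A(W)>100\,a(V)$.

\begin{proof}[Proof of Claim 2]
Since $a(W)\leq a(V)$, such a child has $A=\ell\Om$. By Lemma \ref{Lem_collar}, there is a boundary edge $e(W)$ of $V$ of length at least $\ell$ that makes an angle at most $\Om/(10\ell)$ with $\theta$.

Let $W\neq W'$ be two such children with $\Om'\leq\Om$. Then $\ell/2\leq\ell'\leq2\ell$ and $A'\leq2A$, so $\angle(\theta,\theta')>4\Om/\ell$ by Lemma \ref{Lem_sep}. Hence $e(W')$ makes an angle larger than $3.8\,\Om/\ell$ with $\theta$. It follows that $e(W')\neq e(W)$, and that
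\[
|e(W')|_\theta\geq\frac\ell2\cdot\frac2\pi\cdot\frac{3.8\,\Om}{\ell}>\Om .
\]
So $e(W')$ is not a boundary edge of $W$. As it is a boundary edge of $V\supset W$, it is not contained in $W$ at all.

Now take $W$ with the largest $\Om$. The edges $e(W')$ of the other children are distinct boundary edges of $V$ that are not contained in $W$. There are at most $r(W)-r(V)=j$ such edges.
\end{proof}

The children in Claim 2 have $\rho=1$, so if there are any, then $\rho(V)\leq u$ by \eqref{Eq_u}. Their total weight is thus at most $j+1\leq Mu^{5/4}\rho(V)^{-1/4}$. Together with Claim 1, this proves the lemma.
\end{proof}

Put $F(Y)=Y^2/A_0+(Y/h)^{3/2}$. For dyadic $Y$, let $S_r(Y)$ be the total weight of the elements of $\cW$ of corank $r$ with $Y\leq\ell<2Y$.

\begin{cor}\label{Cor_weight}
For all $r\geq1$ and all dyadic $Y$, we have $S_r(Y)\leq L^{5r}F(Y)$.
\end{cor}
\begin{proof}
We may assume that $Y>h/2$, since otherwise $S_r(Y)=0$. We first count the roots. If $\Om$ has dyadic part $\om$, then $\om\leq h<2Y$. By Lemma \ref{Lem_sep}, there are at most $1+\pi Y/(2\om)\leq4Y/\om$ elements with a given $\om$. For a root, \eqref{Eq_root} gives $\om\geq L^{-2r}h/4$ or $\om\geq L^{-2r}A_0/(4Y)$. Summing over $\om$, we find that the roots contribute at most
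\[
32L^{2r}\Bigl(\frac Yh+\frac{Y^2}{A_0}\Bigr)\leq64L^{2r}F(Y).
\]
Group the other elements by their parents, and the parents by corank and by the dyadic part $Y'$ of their value of $\ell$. Lemma \ref{Lem_children} gives
\begin{equation}\label{Eq_system}
S_r(Y)\leq64L^{2r}F(Y)+\sum_{j=1}^{r-1}25L^j\sum_{Y'<2L^jY}\Bigl(\frac{2L^jY}{Y'}\Bigr)^{5/4}S_{r-j}(Y').
\end{equation}
We now use induction on $r$. If $Y'=t\cdot2L^jY$ with $t<1$, then $F(Y')\leq4L^{2j}t^{3/2}F(Y)$. The values of $t$ form a geometric progression of ratio $1/2$, so $\sum t^{1/4}\leq7$. Therefore
\[
S_r(Y)\leq\Bigl(64L^{2r}+700\sum_{j\geq1}L^{3j}L^{5(r-j)}\Bigr)F(Y)\leq L^{5r}F(Y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop_key}]
Let $\gamma$ be an $(h,A_0)$-exposed saddle connection of direction $\theta$, with $|\gamma|\leq R$. The subcomplex $W_0=\Sigma\cup\gamma$ has area zero, so $|\gamma|\geq h$. It fits $p=(\theta,|\gamma|,\eta,|\gamma|\eta)$ for every $0<\eta\leq h$. Only finitely many subcomplexes have all boundary edges of length at most $L^{5m}|\gamma|$. So we can choose $\eta\leq L^{-10m}h$ so small that every subcomplex fitting $L^{5m}p$ has area zero and all its boundary edges parallel to $\gamma$.

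Among the extensions $W$ of $W_0$ that fit $L^jp$, where $j=r(W_0)-r(W)\geq0$, choose one of least corank. Then $W$ is a union of $\Sigma$ and saddle connections parallel to $\gamma$, it is small, and $\ell(W)\leq L^j|\gamma|$. Anything that fits $100\,p_W(\eta)$ fits $L^{j+1}p$, so $W$ is isolated at $\eta$. Thus $W\in\cW$, and $W$ has weight $1$ because $a(W)=0$.

Each such $W$ contains at most $m$ saddle connections. By Corollary \ref{Cor_weight}, the number of possible $\gamma$ is at most
\[
m\sum_{r=1}^{5m}\ \sum_{Y\leq L^{5m}R}L^{5r}F(Y)\leq4mL^{35m}F(R)\leq L^{36m}F(R).\qedhere
\]
\end{proof}

\section{Counting by combinatorial length}\label{sec5}

We will apply Proposition \ref{Prop_key} after a rescaling that depends on the size of the holonomy vector. The following lemma limits the number of rescalings. It is a crude form of a lemma of Goemans, reported in \cite{Rad}.

\begin{lem}\label{Lem_scales}
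Let $z_1,\dots,z_E\in\bR$ and $B\geq2$. The positive numbers of the form $\phi(c)=\sum_ic_iz_i$, with $c\in\bZ^E$ and $\sum_i|c_i|\leq B$, have at most $4E^2\log_2B$ different dyadic parts.
\end{lem}
\begin{proof}
List these vectors $c$ in nondecreasing order of $\phi(c)$, and mark each one that is not in the span of its predecessors. At most $E$ are marked. Every $c$ is a linear combination of the marked vectors that come no later than $c$. By Cramer's rule and Hadamard's inequality, the coefficients are at most $B^E$ in absolute value. If $w$ is the last of these marked vectors, then $\phi(w)\leq\phi(c)\leq EB^E\phi(w)$. So there are at most $E(2+\log_2(EB^E))\leq4E^2\log_2B$ dyadic parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_main}(1)]
At most $3m^2$ saddle connections are parallel to an edge of $\cT$. The directions of the edges divide $\bR/\pi\bZ$ into at most $3m$ open arcs, each of length less than $\pi$. Fix one arc. After a linear map, we may assume that it consists of the directions of positive finite slope. It then suffices to count the saddle connections $\gamma$ of combinatorial length at most $n$ with holonomy $(x,y)$, where $x,y>0$.

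Let $\alpha$ and $\beta$ be the dyadic parts of $x$ and $y$. Let $\Delta$ be a triangle that contains a longest chord of $\gamma$. We call $(\Delta,\alpha,\beta)$ the \emph{type} of $\gamma$. No side of $\Delta$ has positive finite slope. Hence $\Delta$ contains the rectangle with horizontal and vertical sides that has this chord as a diagonal. The sides of the rectangle have lengths at least $\alpha/n$ and $\beta/n$. So if $\xi$ and $\zeta$ are the lengths of the longest horizontal and vertical segments in $\Delta$, then
\begin{equation}\label{Eq_type}
\alpha\leq n\xi,\qquad\beta\leq n\zeta,\qquad a(\Delta)\geq\xi\zeta/2 .
\end{equation}

\medskip
\noindent\textbf{Claim.} The number of $\gamma$ of a given type is at most
\[
300^{36m}\Bigl(\frac{36\,\alpha\beta}{a(\Delta)}+42\,n^{3/2}\Bigr).
\]

\begin{proof}[Proof of Claim]
Apply the map $\operatorname{diag}(n/\alpha,n/\beta)$ to $X$. On the new surface $|\gamma|\leq3n$, the triangle $\Delta$ has area $a'=n^2a(\Delta)/(\alpha\beta)$, and it contains a unit square whose center $z$ lies on $\gamma$. Let $\Delta'$ be the image of $\Delta$ under the homothety of ratio $1/2$ about $z$. Its points have distance at least $1/4$ from the sides of $\Delta$, and hence from $\Sigma$.

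Suppose that a subcomplex $W$ contains $\gamma$ and that all its boundary edges are shorter than $1/4$. Then $\Delta'$ misses the frontier of $W$. Since $\Delta'$ is connected and contains $z\in W$, we get $\Delta'\subset W$ and $a(W)\geq a'/4$. Thus $\gamma$ is $(1/4,a'/4)$-exposed on the new surface. The claim follows from Proposition \ref{Prop_key} with $R=3n$.
\end{proof}

It remains to sum over the types. Fix one of the $2m$ triangles $\Delta$. By \eqref{Eq_type},
\[
\sum_{\alpha,\beta}\frac{\alpha\beta}{a(\Delta)}\leq\frac{4n^2\xi\zeta}{a(\Delta)}\leq8n^2 .
\]
The triangles crossed by $\gamma$ unfold to a polygon with at most $n+2$ sides, of which $\gamma$ is a diagonal. So $(x,y)$ is a signed sum of at most $n+1$ edge vectors of $\cT$. By Lemma \ref{Lem_scales} with $E=3m$ and $B=n+1$, at most
\[
\bigl(36m^2\log_2(n+1)\bigr)^2=O(m^4n^{1/2})
\]
pairs $(\alpha,\beta)$ occur. Adding up over the arcs and triangles, we obtain
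\[
N(X,\cT,n)=O\bigl(m^6\,300^{36m}\,n^2\bigr)
\]
with an absolute implied constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor_billiard}]
We may assume that $q$ is the least possible. Cut the polygon into $k-2$ triangles by diagonals, and unfold it as in \cite{ZK}, declaring all preimages of vertices singular. This gives a triangulated translation surface made of $2q$ copies of the polygon, so $m=q(k-2)$. A link passes through each of the $k-2$ triangles at most once. Hence a generalized diagonal with at most $n$ links lifts to a saddle connection of combinatorial length at most $kn$, and the lift determines it. The first statement follows from Theorem \ref{Thm_main}(1).

For a convex polygon, Cassaigne, Hubert and Troubetzkoy \cite{CHT} proved that the number of words of length $n$ is $\sum_{i=0}^{n-1}N_c(i)$. Here $N_c(i)$ is the number of oriented generalized diagonals with at most $i$ links, where each vertex counts as one with no links. This gives the second statement.
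\end{proof}

\section{Construction of surfaces with many saddle connections}\label{sec6}

Fix integers $K,k\geq1$, and put $b=2K+1$ and $m=2Kk+1$. Identify $\bR/\bZ$ with $[-\frac12,\frac12)$. It is partitioned into the $m$ intervals
\[
J_0=\bigl[-\tfrac12b^{-k},\tfrac12b^{-k}\bigr),\qquad
J_{i,d}=\bigl[(d-\tfrac12)b^{-i},(d+\tfrac12)b^{-i}\bigr),
\]
where $1\leq i\leq k$ and $d$ is an integer with $1\leq|d|\leq K$. Let $f$ be the interval exchange that fixes $J_0$ and maps $J_{i,d}$ onto $J_{i,-d}$ by $x\mapsto x-2db^{-i}$. Let $X_{K,k}$ be the translation surface obtained from the cylinder $(\bR/\bZ)\times[0,1]$ by gluing $(x,1)$ to $(f(x),0)$. Its singular set is the image of the endpoints of the intervals.

Since $f$ reverses the order of the intervals, each endpoint on the top circle is identified with the next but one. As $m$ is odd, $X_{K,k}$ has a single singular point, of angle $2\pi m$. Let $\cT$ be the triangulation obtained by cutting each of the $m$ rectangles $J\times[0,1]$ along a diagonal.

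\begin{prop}\label{Prop_lower}
We have $N(X_{K,k},\cT,\,4m2^k)\geq(2K)^k$.
\end{prop}
\begin{proof}
Choose integers $d_1,\dots,d_k$ with $1\leq|d_i|\leq K$, and put
\[
\lambda=\sum_{i=1}^k2^{1-i}d_ib^{-i}=2\sum_{i=1}^kd_i(2b)^{-i}.
\]
The $(2K)^k$ choices give distinct numbers $\lambda$, all in $(-\frac12,\frac12)$. Follow the trajectory from $(0,0)$ with velocity $(\lambda,1)$, and let $(x_t,1)$ be the point at which it reaches the top circle for the $t$-th time. Let $z_i(t)$ be the residue of $t$ modulo $2^i$ in $(-2^{i-1},2^{i-1}]$.

\medskip
\noindent\textbf{Claim.} For $1\leq t\leq2^k$, the trajectory meets no singular point up to time $t$, and
\[
x_t=\sum_{i=1}^kz_i(t)\,2^{1-i}d_ib^{-i}.
\]

\begin{proof}[Proof of Claim]
The formula holds for $t=1$, since every $z_i(1)$ equals $1$. Suppose that it holds for some $t<2^k$, and let $2^{l-1}$ be the largest power of $2$ dividing $t$. Then $z_i(t)=0$ for $i<l$, $z_l(t)=2^{l-1}$, and $|z_i(t)|<2^{i-1}$ for $i>l$. Hence
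\[
|x_t-d_lb^{-l}|\leq K\sum_{l<i\leq k}b^{-i}<\tfrac12b^{-l},
\]
so $x_t$ is an interior point of $J_{l,d_l}$. Applying $f$ replaces the coefficient $z_l(t)=2^{l-1}$ by $-2^{l-1}$ and leaves the other coefficients unchanged. Crossing the cylinder then adds $1$ to every coefficient, which gives the formula for $t+1$. Finally, $x_{2^k}=0$ is an interior point of $J_0$.
\end{proof}

Since $f(0)=0$, the trajectory closes up at time $2^k$. It therefore lies in a cylinder of parallel closed geodesics. The boundary of this cylinder contains a saddle connection in the direction $(\lambda,1)$ that crosses $(\bR/\bZ)\times[0,1]$ at most $2^k$ times. In each crossing it passes through at most $m+1$ rectangles, and so through at most $4m$ triangles. Different values of $\lambda$ give different saddle connections.
\end{proof}

\begin{remark}\label{Rem_poly}
Take $K=2^{k-1}$, so that $m=k2^k+1$. Proposition \ref{Prop_lower} gives
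\[
N(X_{K,k},\cT,4m^2)\geq2^{k^2}=m^{(1-o(1))\log_2m}.
\]
Thus $N(X,\cT,n)$ is not bounded by any polynomial in $m$ and $n$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{Thm_main}(2)]
Take $K=6$, so that $m=12k+1$, and let $n=4m2^k$. By Proposition \ref{Prop_lower},
\[
N(X_{6,k},\cT,n)\geq12^k=\frac{3^k}{16m^2}\,n^2 .\qedhere
\]
\end{proof}

\begin{thebibliography}{EMM98}

\bibitem[CHT02]{CHT} J. Cassaigne, P. Hubert and S. Troubetzkoy, \emph{Complexity and growth for polygonal billiards}, Ann. Inst. Fourier \textbf{52} (2002), 835--847.

\bibitem[Doz17]{Doz} B. Dozier, \emph{Convergence of Siegel--Veech constants}, arXiv:1701.00175.

\bibitem[EMM98]{EMM} A. Eskin, G. Margulis and S. Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. \textbf{147} (1998), 93--141.

\bibitem[EM01]{EM} A. Eskin and H. Masur, \emph{Asymptotic formulas on flat surfaces}, Ergodic Theory Dynam. Systems \textbf{21} (2001), 443--478.

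\bibitem[Fu24]{Fu} K. Fu, \emph{Uniform length estimates for trajectories on flat cone surfaces}, arXiv:2409.14188.

\bibitem[FT23]{FT} K. Fu and G. Tahar, \emph{Bounds on saddle connections for flat spheres}, arXiv:2308.08940.

\bibitem[GR18]{GR} K. Gajjar and J. Radhakrishnan, \emph{Parametric shortest paths in planar graphs}, ECCC Report TR18-211 (2018).

\bibitem[KMS86]{KMS} S. Kerckhoff, H. Masur and J. Smillie, \emph{Ergodicity of billiard flows and quadratic differentials}, Ann. of Math. \textbf{124} (1986), 293--311.

\bibitem[Mas90]{Mas} H. Masur, \emph{The growth rate of trajectories of a quadratic differential}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 151--176.

\bibitem[Rad98]{Rad} T. Radzik, \emph{Fractional combinatorial optimization}, in: Handbook of Combinatorial Optimization, Vol.~1, Kluwer, 1998, 429--478.

\bibitem[Vor97]{Vor97} Ya. Vorobets, \emph{Ergodicity of billiards in polygons}, Sb. Math. \textbf{188} (1997), 389--434.

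\bibitem[Vor03]{Vor03} Ya. Vorobets, \emph{Periodic geodesics on translation surfaces}, arXiv:math/0307249.

\bibitem[ZK75]{ZK} A. Zemlyakov and A. Katok, \emph{Topological transitivity of billiards in polygons}, Math. Notes \textbf{18} (1975), 760--764.

\end{thebibliography}

\end{document}
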